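# Orbital stability of the algebraic soliton of the massive Thirring model, with sharp exponent 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the algebraic solitons of the massive Thirring model are orbitally stable in the critical space $L^2$ and in $H^1$. A solution that starts at distance $\delta$ from the soliton stays within $C\delta^{1/4}$ of its orbit for all time. For the standing soliton we show that the exponent $1/4$ is optimal. The same proof gives $L^2$ stability, with the same rate, for the algebraic soliton of the derivative NLS equation.

## 1. Introduction

The massive Thirring model is the nonlinear Dirac system
$$i(u_t+u_x)+v=|v|^2u,\qquad i(v_t-v_x)+u=|u|^2v,\qquad (t,x)\in\mathbb R^2. \tag{MTM}$$
We write $\mathbf u=(u,v)$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\langle x\rangle=(1+x^2)^{1/2}$. Candy [C] proved that (MTM) is globally well-posed in $H^m$ for every $m\ge0$, with continuous dependence on the data. The mass $M(\mathbf u)=\|\mathbf u\|^2$ is conserved.

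For $r>0$ set
$$k=\frac{r^2+r^{-2}}2,\qquad \ell=\frac{r^2-r^{-2}}2,\qquad Q(x)=\frac2{1+2ix},$$
$$\mathbf Q_r(x)=e^{i\ell x}\big(rQ(kx),\,r^{-1}\overline{Q(kx)}\big).$$
The solution with data $\mathbf Q_r$ is the *algebraic soliton* of velocity $\ell/k\in(-1,1)$. It has mass $4\pi$ and stays in the orbit
$$\mathcal O_r=\{e^{i\vartheta}\mathbf Q_r(\cdot-x_0):\vartheta,x_0\in\mathbb R\}.$$
It is the endpoint, of maximal mass, of a family of exponentially decaying solitons.

### Previous results

For the exponential solitons of (MTM), Pelinovsky and Shimabukuro [PS] proved $H^1$ stability in a range of frequencies. Contreras, Pelinovsky and Shimabukuro [CPS] proved $L^2$ stability, and He, Liu and Qu [HLQ] obtained soliton resolution for decaying data.

These results do not cover the endpoint, where the spectral gap closes and the Lax eigenvalue is embedded in the continuous spectrum. Stability of the algebraic soliton was suggested by the spectral analysis of Klaus, Pelinovsky and Rothos [KPR] in 2006. It is stated as an open problem in [HHP], and as an unproved conjecture in the 2026 paper [ZHFP].

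More is known for the derivative NLS equation
$$iq_t+q_{xx}+i(|q|^2q)_x=0,\tag{DNLS}$$
whose algebraic solitons have profiles $\phi_c=2\sqrt c\,e^{icx/2}(1-icx)(1+icx)^{-2}$, $c>0$. Kwon and Wu [KW] proved conditional stability up to scaling. Hayashi [H] proved stability for a modified equation with a defocusing quintic term. Recently Shen, Wu and Yang [SWY] proved that $\phi_c$ is orbitally stable in $H^1$, by a compactness argument that gives no rate. Stability in $L^2$ is known for the exponential solitons [YFL].

### New results

**Theorem 1.** Let $r_0>0$ and $j\in\{0,1\}$. There are $C,\delta_0>0$ such that, if $\|\mathbf u_0-\mathbf Q_{r_0}\|_{H^j}\le\delta\le\delta_0$, then the solution of (MTM) with data $\mathbf u_0$ satisfies
$$\sup_{t\in\mathbb R}\operatorname{dist}_{H^j}(\mathbf u(t),\mathcal O_{r_0})\le C\delta^{1/4}.$$

**Theorem 2 (the exponent is optimal).** There are $\tau_0>0$ and, for all small $\epsilon>0$, solutions $\mathbf u^\epsilon$ of (MTM) such that
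$$\|\mathbf u^\epsilon(0)-\mathbf Q_1\|_{H^m}\le C_m\epsilon^2\ \text{ for all }m,\qquad \operatorname{dist}_{L^2}\big(\mathbf u^\epsilon(\tau_0\epsilon^{-2}),\mathcal O_1\big)\ge\tfrac12\epsilon^{1/2}.$$

**Theorem 3.** The statement of Theorem 1 holds, for $j=0$ and $j=1$, for (DNLS) and the orbit of $\phi_c$, for every $c>0$.

Theorem 1 settles the conjecture. Theorem 3 extends [SWY] to the critical space and makes it quantitative. We prove optimality only for the standing soliton of (MTM).

### Method

Our argument has some parallels with that of Hayashi [H]. He avoids the degenerate linearized operator by using a variational characterization that survives at the endpoint. He then traps the solution between nearby points of the curve of solitons generated by scaling. He also shows that algebraic solitons are strong limits of exponential ones.

Here the analogous curve is the Lorentz orbit $r\mapsto\mathbf Q_r$. There are two differences: the Dirac energy is strongly indefinite, and the momentum, which does the trapping in [H], vanishes along the whole curve. We therefore minimize the mass with a Lax eigenvalue as the constraint, and prove a rigidity estimate that is uniform up to the endpoint (Section 3). Comparison along the curve, together with a resolvent estimate, gives a barrier that the eigenvalue cannot cross. Approximation by exponential solitons, as in [H], shows that an eigenvalue lies inside the barrier (Section 4).

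The Bäcklund transformation was applied to the stability problem for (MTM) in [CPS]. Its mass identity is known for (DNLS), see [BP, HKV]. Removing an eigenvalue near the endpoint, and locating it by separation of orbits, are also steps in [SWY].

## 2. The Lax pair and some identities

Let $D_\pm=\partial_t\pm\partial_x$, $\sigma_3=\operatorname{diag}(1,-1)$, and
$$A(\lambda,u)=i\begin{pmatrix}-\frac12(\lambda^2+|u|^2)&\lambda u\\-\lambda\bar u&\frac12(\lambda^2+|u|^2)\end{pmatrix}.$$
The system (MTM) is the compatibility condition [M] of
$$D_-\psi=A(\lambda,u)\psi,\qquad D_+\psi=A(\lambda^{-1},v)\psi.\tag{1}$$
The spatial part of (1) is
$$\psi'=L\psi,\qquad L=L(\lambda,\mathbf u)=\tfrac12\big[A(\lambda^{-1},v)-A(\lambda,u)\big].\tag{2}$$
For $\mathbf u=0$ we have $L=i\kappa\sigma_3$, where $\kappa=(\lambda^2-\lambda^{-2})/4$. Note that $\operatorname{Im}\kappa>0$ when $\lambda$ is in the open first quadrant $\mathbb C_I$.

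For Schwartz $\mathbf u$, the usual Volterra equations give Jost solutions $\psi^+\sim(e^{i\kappa x},0)$ at $+\infty$ and $\psi^-\sim(0,e^{-i\kappa x})$ at $-\infty$. The function $a(\lambda;\mathbf u)=\det(\psi^+,\psi^-)$ is holomorphic in $\mathbb C_I$ and continuous on $\mathbb C_I\cup(0,\infty)$. It depends continuously on $\mathbf u\in L^1\cap L^2$, locally uniformly on that set.

Its zeros in $\mathbb C_I$ are the *eigenvalues*: the $\lambda$ for which (2) has a nonzero solution decaying at both ends. For $\lambda>0$, equation (2) gives $|\psi_2^-|^2-|\psi_1^-|^2\equiv1$. Since $a=\lim_{x\to+\infty}e^{i\kappa x}\psi_2^-$, we have
$$|a(\lambda;\mathbf u)|\ge1\qquad(\lambda>0).\tag{3}$$

Write $\lambda=r\beta$ with $\beta=e^{i\alpha/2}$ and $0<\alpha\le1$, and put $s=\sin\alpha$. For $\psi\in\mathbb C^2\setminus\{0\}$ define
$$p_j=|\psi_j|^2,\quad m=\psi_1\bar\psi_2,\quad N=\beta p_2-\bar\beta p_1,\quad \varphi=\arg N\in[\tfrac\alpha2,\pi-\tfrac\alpha2],$$
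$$U=\frac{2irs\,m}{N},\qquad V=-\frac{2is\,m}{r\bar N},\qquad \mathbf f=(f,g)=(u-U,\,v-V).$$
Here $N\neq0$ because $\operatorname{Im}N>0$. If $m\ne0$, write $w=\psi_1/\psi_2=e^{sy+i\theta}$ with $y,\theta$ real. Then
$$(U,V)=e^{i\theta}\big(rQ_\alpha(y),\,r^{-1}\overline{Q_\alpha(y)}\big),\qquad Q_\alpha(y)=\frac{s}{\sin(\frac\alpha2+isy)},\tag{4}$$
$$e^{2i\varphi}=-\overline{Q_\alpha(y)}/Q_\alpha(y),\qquad \cot\varphi=-\cot\tfrac\alpha2\,\tanh(sy).\tag{5}$$
We have $|\sin(\frac\alpha2+isy)|^2=\sin^2\frac\alpha2+\sinh^2(sy)$, and $1/\sin z=1/z+O(|z|)$ for $|z|\le2$. Hence $|Q_\alpha|\le|Q|$ on $\mathbb R$, and
$$|Q_\alpha(y)|^{-1}\lesssim\langle y\rangle,\qquad |Q_\alpha(y)-Q(y)|\lesssim\alpha\qquad\text{if }|sy|\le1.\tag{6}$$

**Lemma 4.** (a) If $\psi\neq0$ solves (2), then
$$|\mathbf u|^2=4\varphi'+|\mathbf f|^2.\tag{7}$$
Where $m\neq0$,
$$y'=k+r^2\operatorname{Re}\frac fU+r^{-2}\operatorname{Re}\frac gV,\qquad \theta'=\ell\cos\alpha+\tfrac12\big[b(\lambda,U,f)-b(\lambda^{-1},V,g)\big],\tag{8}$$
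with $b(\lambda,U,f)=2\operatorname{Re}(f\bar U)+|f|^2-\operatorname{Re}[\lambda(f/w+\bar fw)]$.

(b) If $\mathbf u$ is a smooth solution of (MTM) and $\psi\ne0$ solves (1), then the Bäcklund transform $\tilde{\mathbf u}=(e^{2i\varphi}f,\,e^{-2i\varphi}g)$ solves (MTM).

*Proof.* Let a dot denote the derivative of a function of $\psi$ in the direction $A(\lambda,u)\psi$. With $T=\beta p_2+\bar\beta p_1$,
$$\dot N=-r^2sT+2rs\,\bar um,\qquad \dot m+i|u|^2m=-ir^2m\cos\alpha+iruT.$$
We also have the algebraic identities
$$T\bar N=p_2^2-p_1^2-2isp_1p_2,\qquad iN\cos\alpha+sT=i\bar N,\qquad N^2-\bar N^2=2is(p_2^2-p_1^2).$$
Together these give
$$2\dot\varphi=|f|^2-|u|^2,\qquad i\dot V-|u|^2V=e^{4i\varphi}f-u.\tag{9}$$

Next,
$$\dot w/w=-i(\lambda^2+|u|^2)+i\lambda(u/w+\bar uw).$$
Insert $u=U+f$ and use
$$\lambda(U/w+\bar Uw)=|U|^2+2ir^2s,\qquad \lambda/w-\bar\lambda\bar w=2ir^2s/U.$$
Taking real and imaginary parts, we obtain
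$$\dot y=-r^2\big(1+2\operatorname{Re}(f/U)\big),\qquad \dot\theta=-r^2\cos\alpha-b(\lambda,U,f).$$

The substitution $(\lambda,u)\to(\lambda^{-1},v)$ exchanges $U$ and $V$, changes the signs of $s,y,\varphi$, and fixes $\theta$. It gives the derivatives in the direction $A(\lambda^{-1},v)\psi$. Taking half the difference, as in (2), proves (a).

For (b), the dot is $D_-$. By (9) and (MTM), $(D_-+i|u|^2)g=ie^{4i\varphi}f$. Therefore $D_-\tilde v=i\tilde u-i|\tilde u|^2\tilde v$. The other equation follows by the same substitution. ∎

From now on $r_0$ is fixed and $r$ lies in $[r_0/2,2r_0]$. Implicit constants may depend on $r_0$.

## 3. A variational estimate that is uniform at the endpoint

**Proposition 5.** Suppose a Schwartz function $\mathbf u$ has the eigenvalue $re^{i\alpha/2}$, with $0<\alpha\le1$. Then $\eta^2:=M(\mathbf u)-4(\pi-\alpha)\ge0$, and
$$\operatorname{dist}_{L^2}(\mathbf u,\mathcal O_r)^2\lesssim\eta^2+\alpha=M(\mathbf u)-4\pi+5\alpha.$$

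*Proof.* Let $\psi$ be the eigenfunction. Then $p_1/p_2\to0$ at $-\infty$ and $p_2/p_1\to0$ at $+\infty$. So $\varphi(-\infty)=\alpha/2$ and $\varphi(+\infty)=\pi-\alpha/2$. Integrating (7) gives $\eta^2=\|\mathbf f\|^2$.

Put $h^2=\eta^2+\alpha$. Since $M(\mathbf u)\le4\pi+h^2$, the estimate is trivial unless $h$ is small. There is a point where $p_1=p_2$. After a translation and a phase rotation of $\mathbf u$, we may therefore assume $y(0)=\theta(0)=0$. Set
$$\rho=c_1h^{-2},\qquad J(x)=\Big|\int_0^x|\mathbf f|\Big|,$$
where $c_1$ is a small constant. For $|x|\le\rho$ we have $J(x)\le\sqrt{c_1}$. Hardy's inequality gives $\|J/x\|\le2\eta$.

*The region $|x|\le\rho$.* Consider the maximal interval around $0$ in $[-\rho,\rho]$ on which $y$ is defined and $|y-kx|\le\frac12\langle kx\rangle$. On it, $\langle y\rangle\sim\langle x\rangle$ and $|sy|\le\frac32(h^2+kc_1)\le1$. By (6) and (8),
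$$|y'-k|\lesssim\langle x\rangle|\mathbf f|,\qquad|\theta'-\ell|\lesssim\alpha^2+|\mathbf f|+|\mathbf f|^2.$$
Integrating,
$$|y-kx|\lesssim\langle x\rangle J(x),\qquad|\theta-\ell x|\lesssim h^2+J(x).\tag{10}$$
If $c_1$ is small, the first bound gives $|y-kx|\le\frac14\langle kx\rangle$. By continuity, the interval is all of $[-\rho,\rho]$.

Now
$$|Q(y)-Q(kx)|=|y-kx|\,|Q(y)|\,|Q(kx)|\lesssim J(x)/\langle x\rangle.$$
With (4), (6) and (10) this yields
$$|\mathbf u-\mathbf Q_r|\lesssim|\mathbf f|+\alpha+\frac{h^2+J(x)}{\langle x\rangle}\qquad(|x|\le\rho).$$
Hence $\|\mathbf u-\mathbf Q_r\|_{L^2(-\rho,\rho)}\lesssim\eta+\alpha\sqrt\rho+h^2\lesssim h$.

*The region $|x|>\rho$.* For small $h$ we have $\pm y(\pm\rho)\gtrsim\rho$ and $|sy(\pm\rho)|\le1$. By (5), both $\varphi(-\rho)$ and $\pi-\varphi(\rho)$ are $O(1/\rho)$. Integrating (7) gives
$$\int_{|x|>\rho}|\mathbf u|^2\lesssim\eta^2+\rho^{-1}\lesssim h^2.$$
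Finally, $\int_{|x|>\rho}|\mathbf Q_r|^2\lesssim\rho^{-1}\lesssim h^2$. ∎

**Lemma 6.** We have $\operatorname{dist}_{L^2}(\mathcal O_r,\mathcal O_{r_0})^2\sim|r-r_0|$.

*Proof.* The two components of $\mathbf Q_r$ are
$$\frac rk\int_{-\infty}^\ell e^{-|\xi-\ell|/2k}e^{i\xi x}d\xi\qquad\text{and}\qquad\frac1{rk}\int_\ell^\infty e^{-|\xi-\ell|/2k}e^{i\xi x}d\xi.$$
The interval between $\ell(r)$ and $\ell(r_0)$ has length $\sim|r-r_0|$. On it, the Fourier transform of one of the two first components vanishes, and that of the other is $\sim1$. Translations and phase rotations preserve the modulus of the Fourier transform, so Plancherel's theorem gives the lower bound.

The transforms of $\mathbf Q_r$ and $\mathbf Q_{r_0}$ are bounded on this interval. Outside it they differ by $O(|r-r_0|e^{-c|\xi|})$. This gives the upper bound. ∎

## 4. Trapping the eigenvalue

For the potential $\mathbf Q_{r_0}$, equation (2) can be solved explicitly. Write $\lambda=r_0e^\mu$, $S=\sinh\mu$, $X=k(r_0)x$, $\Theta=\ell(r_0)x$ and $\Omega=\kappa x$. Two solutions are
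$$\Psi_+=\frac{e^{i\Omega}}{\sqrt{1+4X^2}}\begin{pmatrix}\cosh\mu-2iSX\\e^{-i\Theta}\end{pmatrix},\qquad \Psi_-=\frac{e^{-i\Omega}}{\sqrt{1+4X^2}}\begin{pmatrix}e^{i\Theta}\\\cosh\mu+2iSX\end{pmatrix},\tag{11}$$
and $\det(\Psi_+,\Psi_-)=S^2$.

To check this, treat $X,\Theta,\Omega$ as independent variables. Direct substitution gives
$$-\big(r_0^2\partial_X+r_0^2\partial_\Theta+\tfrac12\lambda^2\partial_\Omega\big)\Psi_\pm=A\big(\lambda,r_0e^{i\Theta}Q(X)\big)\Psi_\pm.$$
The substitution $(r_0,\mu,X)\to(r_0^{-1},-\mu,-X)$ fixes $\Psi_\pm$ and gives the companion identity for $A(\lambda^{-1},v)$. Half the difference of the two identities is (2).

The double zero of the Wronskian $S^2$ at $\mu=0$ is the source of the square root in the next result.

**Proposition 7.** There is a constant $K$ such that, for all small $\delta>0$, every element of
$$\mathcal B_\delta=\{\mathbf u\text{ Schwartz}:\|\mathbf u-\mathbf Q_{r_0}\|<\delta\}$$
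has an eigenvalue $r_0e^\mu$ with $|\mu|\le K\sqrt\delta$.

*Proof.* **Step 1: a barrier.** Suppose $\mathbf u\in\mathcal B_\delta$ has an eigenvalue $r_0e^\mu=re^{i\alpha/2}$ with $|\mu|\le\frac12$. We show that $|\mu|\le K\sqrt\delta$.

We have $|M(\mathbf u)-4\pi|\lesssim\delta$. By Proposition 5, $\mathbf u$ is within $O(\sqrt{\delta+\alpha})$ of $\mathcal O_r$. It is also within $\delta$ of $\mathcal O_{r_0}$. Lemma 6 gives $|r-r_0|\lesssim\delta+\alpha$, and hence $|\mu|\lesssim\delta+\alpha$. If $\alpha\le\delta$ we are done. So assume $\alpha>\delta$. Then
$$|S|\sim|\mu|\sim\alpha\sim\operatorname{Im}\kappa.$$

Put $F=\mathbf u-\mathbf Q_{r_0}$ and $W=L(\lambda,\mathbf u)-L(\lambda,\mathbf Q_{r_0})$, so that $|W|\lesssim|F|+|F|^2$. The eigenfunction $\psi$ decays exponentially at both ends. Variation of constants therefore gives
$$S^2\psi(x)=\Psi_+(x)\int_{-\infty}^x\det(W\psi,\Psi_-)\,dx'-\Psi_-(x)\int_x^\infty\det(\Psi_+,W\psi)\,dx'.$$
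By (11),
$$|\Psi_\pm(x)|\lesssim e^{\mp x\operatorname{Im}\kappa}\,\omega(x),\qquad\omega(x)=\alpha+\langle x\rangle^{-1}.$$
Divide the integral equation by $\omega(x)$, take the supremum, and cancel the factor $\sup|\psi|/\omega\in(0,\infty)$. We get
$$\alpha^2\lesssim\sup_x\int e^{-c\alpha|x-x'|}\,\omega^2\,(|F|+|F|^2)\,dx'\lesssim\alpha^{3/2}\delta+\delta+\delta^2\lesssim\delta.$$
Thus $|\mu|\lesssim\sqrt\delta$.

**Step 2: one element of $\mathcal B_\delta$ has such an eigenvalue.** Take $r=r_0$, $y=kx$ and $\theta=\ell x\cos\alpha$. Define $\mathbf u_\alpha=(U,V)$ by (4). This is an exponential soliton, and it is a Schwartz function.

The system (8), which is the Riccati equation for $w=\psi_1/\psi_2$, holds with $\mathbf f=0$. So (2) has a solution with $\psi_1/\psi_2=e^{sy+i\theta}$. It satisfies $\psi_2'/\psi_2\to-i\kappa$ at $-\infty$ and $\psi_1'/\psi_1\to i\kappa$ at $+\infty$, so it decays at both ends. Hence $r_0e^{i\alpha/2}$ is an eigenvalue of $\mathbf u_\alpha$.

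By (6), the bound $|Q_\alpha|\le|Q|$ and dominated convergence, $\mathbf u_\alpha\to\mathbf Q_{r_0}$ in $L^2$ as $\alpha\to0$. Fix $\alpha<K\sqrt\delta$ with $\mathbf u_\alpha\in\mathcal B_\delta$.

**Step 3: continuation.** Let $K\sqrt\delta<\frac12$, and consider the half-disc $\{|\mu|<\frac12,\ \operatorname{Im}\mu>0\}$. For $\mathbf u\in\mathcal B_\delta$, the function $a(r_0e^\mu;\mathbf u)$ has no zero on the diameter, by (3). It has no zero on the arc, by Step 1.

The set $\mathcal B_\delta$ is convex. By Rouché's theorem, the number of zeros in the half-disc is constant along the segment from $\mathbf u_\alpha$ to $\mathbf u$. It is positive by Step 2. By Step 1, each zero satisfies $|\mu|\le K\sqrt\delta$. ∎

## 5. Proofs of Theorems 1 and 3

### Theorem 1 in $L^2$

By density and continuous dependence, it suffices to treat $\mathbf u_0\in C_c^\infty\cap\mathcal B_{2\delta}$. The solution is then smooth and vanishes for $|x|\ge R_0+|t|$, for some $R_0$. By Proposition 7, $\mathbf u_0$ has an eigenvalue $\lambda=re^{i\alpha/2}$ with
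$$\alpha+|r-r_0|\lesssim\sqrt\delta.$$

Extend the eigenfunction to a solution $\psi(t,x)$ of the compatible linear system (1). This system is diagonal where $\mathbf u=0$. Hence $\psi_1=0$ for $x\le-R_0-|t|$ and $\psi_2=0$ for $x\ge R_0+|t|$. So $\lambda$ is an eigenvalue of $\mathbf u(t)$ for every $t$.

Proposition 5, Lemma 6 and conservation of mass now give
$$\operatorname{dist}_{L^2}(\mathbf u(t),\mathcal O_{r_0})^2\lesssim|M(\mathbf u_0)-4\pi|+\alpha+|r-r_0|\lesssim\sqrt\delta.\qquad∎$$

### Theorem 1 in $H^1$

Let $j_u=\operatorname{Im}(\bar uu_x)$. The following quantities are conserved by $H^1$ solutions. They are taken from [PS], where the fields are ours divided by $\sqrt2$.
$$P=\int j_u+j_v,\qquad H=\int j_u-j_v-2\operatorname{Re}(u\bar v)+|uv|^2,$$
$$\mathcal R=\int|\mathbf u_x|^2+j_u\big(\tfrac12|u|^2+|v|^2\big)-j_v\big(|u|^2+\tfrac12|v|^2\big)+\big(\tfrac12|uv|^2-\operatorname{Re}(u\bar v)\big)|\mathbf u|^2.$$
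Write $r=r_0$ and set $\Lambda=\mathcal R-2\ell P+\ell^2M$. We first check that $\mathbf Q_r$ is a critical point of $\Lambda$. We have
$$\frac{\delta\Lambda}{\delta\bar u}=-(\partial_x-i\ell)^2u-i|\mathbf u|^2u_x-iuv\bar v_x-\tfrac12u^2\bar v+\big(|u|^2+\tfrac12|v|^2\big)\big(|v|^2u-v\big).$$
Note that $Q'=-iQ^2$ and $n:=|Q|^2=Q+\bar Q$. At $\mathbf Q_r$ the expression above equals $u$ times
$$2k^2Q^2+2kn(\ell-kQ)-r^{-2}n(\ell+kQ)-\tfrac12Q^2+\big(1+\tfrac12r^{-4}\big)(n^2-\bar Q^2).$$
Substitute $nQ=Q^2+n$ and $n^2-\bar Q^2=Q^2+2n$. The coefficients of $Q^2$ and of $n$ then both vanish. The $v$ equation follows from the symmetry $(u,v)(x)\mapsto(v,u)(-x)$, $r\mapsto1/r$.

Since there is no linear term, for $F\in H^1$ we have
$$\big|\Lambda(\mathbf Q_r+F)-\Lambda(\mathbf Q_r)-\|F_x\|^2\big|\le C\int(|F|+|F|^3)|F_x|+|F|^2+|F|^6.$$
Use $\|F\|_\infty^2\lesssim\|F\|\|F_x\|$. If $\|F\|$ is small, the right side is at most $\frac12\|F_x\|^2+C\|F\|^2$.

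At $t=0$ this gives $|\Lambda(\mathbf u_0)-\Lambda(\mathbf Q_r)|\lesssim\delta^2$. At time $t$, the $L^2$ result lets us translate and rotate $\mathbf u(t)$ into the form $\mathbf Q_r+F$ with $\|F\|\lesssim\delta^{1/4}$. Conservation of $\Lambda$ gives $\|F_x\|^2\lesssim\delta^2+\|F\|^2\lesssim\delta^{1/2}$. ∎

### Theorem 3

We use two known facts.

- Schwartz solutions of (DNLS) are global, and the flow extends to a continuous map $\mathbb R\times L^2\to L^2$ [HKNV].
- Schwartz solutions conserve the mass and the eigenvalues of the Kaup–Newell problem [KN]
$$\phi'=-i\zeta^2\sigma_3\phi+\zeta\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}\phi.$$

Set $u=q\exp(\frac i2\int_{-\infty}^x|q|^2)$. This map and its inverse are Lipschitz on bounded sets of $L^2$ and of $H^1$. They commute with translations and phase rotations.

With $\zeta=-i\lambda/2$ and $\psi=\exp(\frac i4\sigma_3\int_{-\infty}^x|q|^2)\phi$, the Kaup–Newell problem becomes
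$$\psi'=-\tfrac12A(\lambda,u)\psi.$$
The profile $\phi_c$ becomes $-re^{i\ell x}Q(kx)$, where now $r=\sqrt c$ and $k=\ell=r^2/2$. Its mass is $4\pi$.

This is (2) with the summand $A(\lambda^{-1},v)$ removed. Lemma 4(a) and (11) were verified for each summand separately. They therefore hold with
$$k=\ell=r^2/2,\qquad\kappa=\lambda^2/4,$$
and with all terms in $v,V,g$ omitted. The proofs of (3), Proposition 5, Lemma 6 and Proposition 7 are then unchanged. The $L^2$ estimate follows as above for Schwartz data, and for all $L^2$ data by density.

For $H^1$, take $\Lambda$ with $v=0$. This is twice the conserved action $S_{c^2/4,c}$ of the gauged equation, and the soliton is a critical point of it (see [H, Section 1] with $b=0$). The preceding argument applies. ∎

## 6. Proof of Theorem 2

We construct a perturbation of size $\epsilon^2$ that moves the eigenvalue by about $\epsilon$. This releases a mass of about $4\epsilon$, and we show that this mass disperses.

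Let $r_0=1$ and $\mathbf Q=\mathbf Q_1$. Fix a smooth real function $\chi$ that vanishes for $x\le-1$, is constant for $x\ge1$, and satisfies $\int\chi'(1+4x^2)^{-1}dx=\frac12$. Let $\mathbf u$ be the solution with data
$$\mathbf u_0=e^{-i\epsilon^2\chi}\mathbf Q.$$
Then $M(\mathbf u_0)=4\pi$ and $\|\mathbf u_0-\mathbf Q\|_{H^m}\le C_m\epsilon^2$.

**Step 1: the eigenvalue.** The substitution $\psi=e^{-i\epsilon^2\chi\sigma_3/2}\phi$ turns (2) into
$$\phi'=\big(L(\lambda,\mathbf Q)+\tfrac i2\epsilon^2\chi'\sigma_3\big)\phi.$$
Let $\phi=\Psi_-$ for $x\le-1$. For $|\mu|\le\epsilon$, both $\phi$ and $\Psi_+$ equal $(1+4x^2)^{-1/2}(1,1)+O(\epsilon)$ on $[-1,1]$. Therefore
$$\det(\Psi_+,\phi)\big|_{x=1}=S^2+\tfrac i2\epsilon^2\int\chi'\det(\Psi_+,\sigma_3\phi)=\mu^2-\tfrac i2\epsilon^2+O(\epsilon^3).$$
By Rouché's theorem this function has a zero $\mu=\frac{1+i}2\epsilon+O(\epsilon^2)$. Fix this $\mu$. Then $\phi$ is a multiple of $\Psi_+$ for $x\ge1$. With $x_*=-\operatorname{Im}\coth\mu$, we have as $\epsilon\to0$
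$$\alpha/\epsilon\to1,\qquad\epsilon x_*\to1,\qquad\bar S/S\to-i.\tag{12}$$
Extend $\psi$ to a solution of (1), and let $\tilde{\mathbf u}$ be the smooth solution of (MTM) given by Lemma 4(b).

**Step 2: the transformed data.** For the pair $(\mathbf Q,\Psi_-)$, normalize $\psi=(1,\cosh\mu+2iSx)$. Expanding the definitions gives
$$N=\beta|S|^2(1+2ix)\big(1-2i(x-x_*)\big),$$
$$Nf=2\bar\beta\bar S^2(1-2ix),\qquad\bar Ng=2\beta\bar S^2(1+2ix).$$
So the Bäcklund transform of $\mathbf Q$ by $\Psi_-$ is $(\bar S/S)\mathbf Q(x-x_*)$. The transform by $\Psi_+$ is obtained from this one by $x\to-x$ and complex conjugation. Thus
$$\tilde{\mathbf u}(0,x)=\begin{cases}(\bar S/S)\,\mathbf Q(x-x_*),&x\le-1,\\ e^{-i\epsilon^2\chi(1)}(S/\bar S)\,\mathbf Q(x+x_*),&x\ge1.\end{cases}$$

On $[-1,1]$ we use (4), (5) and (8). They express $(y',\theta')$ and $\tilde{\mathbf u}$ as smooth functions of $(y,\theta,\mathbf u)$. The derivatives of these functions are bounded on bounded sets uniformly in $\epsilon$, because $Q_\alpha\to Q$ in $C^\infty_{\rm loc}$ and $Q$ has no zeros.

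For the pair $(\mathbf Q,\Psi_-)$ we have $w=1+O(\epsilon)$ on $[-1,1]$, so $(y,\theta)$ is bounded there. The pair $(\mathbf u_0,\psi)$ has the same values at $x=-1$, and $\mathbf u_0-\mathbf Q=O(\epsilon^2)$ in $C^1$. Gronwall's inequality gives
$$\tilde{\mathbf u}(0)=(\bar S/S)\,\mathbf Q(\cdot-x_*)+O(\epsilon^2)\quad\text{in }C^1[-1,1].$$

Define $\mathbf E=(E_1,E_2)$ by
$$\tilde{\mathbf u}(t,x)=\epsilon e^{-it}\mathbf E(\tau,Y),\qquad\tau=\epsilon^2t,\quad Y=\epsilon x.$$
By these formulas and (12), $|\mathbf E(0,Y)|\lesssim\langle Y\rangle^{-1}$ and $|\partial_Y\mathbf E(0,Y)|\lesssim\langle Y\rangle^{-2}$. Dominated convergence gives
$$\mathbf E(0)\to(G_0,-G_0)\ \text{ in }L^2,\qquad G_0(Y)=(1+|Y|)^{-1}.$$
In particular $\tilde{\mathbf u}(0)\in H^1$. By uniqueness in light cones, $\tilde{\mathbf u}$ is the global $H^1$ solution with these data.

**Step 3: the nonrelativistic limit.** The mass $M=M(\tilde{\mathbf u})$ is $O(\epsilon)$. For small mass, the Gagliardo–Nirenberg inequality gives
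$$\big|\mathcal R(\tilde{\mathbf u})-\|\tilde{\mathbf u}_x\|^2\big|\le\tfrac12\|\tilde{\mathbf u}_x\|^2+CM^3.$$
Hence $\|\tilde{\mathbf u}_x(t)\|^2\lesssim\epsilon^3$ for all $t$. That is, $\mathbf E$ is bounded in $L^\infty_\tau H^1_Y$.

It follows that the conserved quantity $M-H$ equals $\|\tilde u+\tilde v\|^2+O(\epsilon^2)$. Setting $E_\pm=\frac12(E_1\pm E_2)$, we obtain $\sup_\tau\|E_+(\tau)\|\to0$.

Let $n_\pm=\frac12(|E_2|^2E_1\pm|E_1|^2E_2)$. The system (MTM) reads
$$2E_++i\epsilon^2\partial_\tau E_++i\epsilon\partial_YE_-=\epsilon^2n_+,\qquad i\partial_\tau E_-+i\epsilon^{-1}\partial_YE_+=n_-.$$
Substituting the first equation into the second gives
$$\partial_\tau\big(iE_-+\tfrac\epsilon2\partial_YE_+\big)+\tfrac12\partial_Y^2E_-=n_--\tfrac{i\epsilon}2\partial_Yn_+.$$
The bracket is thus uniformly Lipschitz in $\tau$ with values in $H^{-1}$. It differs from $iE_-$ by $O(\epsilon)$ in $L^2$.

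By the $H^1$ bound and the Arzelà–Ascoli theorem, every sequence $\epsilon\to0$ has a subsequence along which $E_-$ converges locally uniformly. The limit $G\in L^\infty H^1$ solves the *defocusing* cubic NLS equation
$$iG_\tau+\tfrac12G_{YY}=|G|^2G,\qquad G(0)=G_0.$$
Solutions in this class are unique and conserve mass. So the whole family converges. Since also $\|\mathbf E(\tau)\|=\|\mathbf E(0)\|\to\sqrt2\|G(\tau)\|$, we conclude that
$$\mathbf E(\tau)\to(G(\tau),-G(\tau))\quad\text{strongly in }L^2,\text{ for each }\tau.\tag{13}$$

**Step 4: loss of mass.** By the interaction Morawetz estimate [CGT, PV], every $H^1$ solution of the one-dimensional defocusing cubic NLS equation belongs to $L^6(\mathbb R\times\mathbb R)$. By Hölder's inequality we can therefore fix $\tau_0>0$ such that $2\int_I|G(\tau_0)|^2\le\frac12$ for every interval $I$ of length $8$.

Let $t=\tau_0\epsilon^{-2}$, let $x_0\in\mathbb R$, and put $I_\epsilon=\{|x-x_0|\le4/\epsilon\}$. By (13), $\int_{I_\epsilon}|\tilde{\mathbf u}(t)|^2\le\frac34\epsilon$ for small $\epsilon$, uniformly in $x_0$. Integrate (7) over $I_\epsilon$, using $|\mathbf f|=|\tilde{\mathbf u}|$ and $\varphi\in[\frac\alpha2,\pi-\frac\alpha2]$. This gives
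$$\int_{I_\epsilon}|\mathbf u(t)|^2\le4(\pi-\alpha)+\tfrac34\epsilon.$$
The total mass is $4\pi$ and $\alpha/\epsilon\to1$. So for small $\epsilon$,
$$\int_{\mathbb R\setminus I_\epsilon}|\mathbf u(t)|^2\ge3\epsilon,\qquad\text{whereas}\qquad\int_{\mathbb R\setminus I_\epsilon}|\mathbf Q(x-x_0)|^2dx\le\epsilon.$$
Hence $\|\mathbf u(t)-e^{i\vartheta}\mathbf Q(\cdot-x_0)\|\ge(\sqrt3-1)\sqrt\epsilon$ for all $\vartheta$ and $x_0$. ∎
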